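\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\D}{\mathscr{D}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbone}{\mathbf{1}}
\newcommand{\bbtwo}{\mathbf{2}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ho}{\mathscr{H}\!\mathit{o}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fin}{\mathrm{Fin}_*}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\fin}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
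\DeclareMathOperator{\dia}{dia}
\DeclareMathOperator{\colim}{colim}
\let\xto\xrightarrow

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{egs}[thm]{Examples}
\newtheorem{warn}[thm]{Warning}

\setitemize[1]{leftmargin=2em}
\setenumerate[1]{leftmargin=*,label=(\roman*)}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Mayer-Vietoris resolutions in additive derivators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that every left Kan extension in an additive derivator has functorial Mayer-Vietoris resolutions, one for each projective resolution of an associated bimodule, and we determine their least possible length.
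  For pushouts this yields Mayer-Vietoris sequences without stability.
  The proof identifies connective spectra as the free additive derivator.
  As an application, we determine the shapes for which incoherent diagrams can always be made coherent, solving a problem of K\"unzer.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One way to compute a homotopy colimit is to resolve it by sums of the objects in the diagram.
The model case is the Mayer-Vietoris sequence.
Groth, Ponto, and Shulman~\cite[Theorem~6.1]{gps} proved that in a stable derivator, a cocartesian square as on the left gives rise to a cocartesian square as on the right.
\begin{equation}\label{eq:mv}
  \vcenter{\xymatrix{
      x\ar[r]^f\ar[d]_g & y\ar[d]^j\\
      z\ar[r]_k & w
    }}
  \qquad\qquad
  \vcenter{\xymatrix@C=3pc{
      x\ar[r]^-{(f,-g)}\ar[d] & y\oplus z\ar[d]^{[j,k]}\\
      0\ar[r] & w
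    }}
\end{equation}
For stable model categories this is~\cite[Lemma~5.7]{may}.

The formula $(f,-g)$ is also the differential in a projective resolution of the constant functor $\Z$ on the indexing category of a pushout.
Our main result (Theorem~\ref{thm:main}) says that this piece of algebra is all that is needed.
Let $u\colon A\to B$ be any functor between small categories, and let $P$ be any projective resolution of the bimodule $\Z B(u-,-)$.
Then for every coherent $A$-shaped diagram $X$ in an \emph{additive} derivator, the complex
\[ \cdots\to P_2\otimes X\to P_1\otimes X\to P_0\otimes X\to u_!X, \]
whose terms $P_n\otimes X$ depend only on the underlying incoherent diagram of $X$, is spliced together from coherent cofiber squares.
We call this a \emph{Mayer-Vietoris resolution}.
It is functorial in $X$, it is preserved by cocontinuous morphisms, and the latter property determines it.
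The derivator need not be stable or strong.

The theorem is sharp in three ways.
\begin{itemize}
\item A complex of projective bimodules is realized in this way \emph{only} if it is a resolution.
\item Functorial squares~\eqref{eq:mv} exist \emph{only} in additive derivators (Theorem~\ref{thm:additivity}).
\item No construction of $u_!X$ from the objects $X_a$ by sums, shifts, retracts, and cones, functorial or not, can always use fewer cones than the projective dimension of the bimodule (Theorem~\ref{thm:length}).
\end{itemize}
In particular, colimits of shape $A$ have three-term Mayer-Vietoris sequences exactly when $A$ has cohomological dimension at most one.
We show that these are also exactly the shapes whose colimits, in strong stable derivators, are determined by the underlying incoherent diagram.

Several decompositions of more general colimits are known.
Beckert and Groth~\cite{bg} establish the Bousfield--Kan formulas in derivators and study colimits of punctured cubes, and Lurie~\cite[\S1.2.4]{ha} filters geometric realizations in stable $(\infty,1)$-categories by normalized chains.
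These correspond to particular resolutions.
To treat all resolutions, we first construct a single universal example in diagrams of connective spectra.
The method used there, of realizing a chain complex one syzygy at a time, is not new: it goes back at least to Wall~\cite{wall}, and its output is a weight Postnikov tower in the sense of Bondarko~\cite{bondarko}.
To transport the example to an arbitrary additive derivator, we deduce from a theorem of Cisinski~\cite{cisinski} that connective spectra form the free additive derivator.
The analogous statements are known for presentable $(\infty,1)$-categories~\cite{ggn} and for stable derivators (see~\cite{tabuada,coley}).
Our proof also shows that $E_\infty$-spaces form the free semiadditive derivator, which is a form of an expectation stated by Groth and Shulman~\cite[\S1]{gs}.

Resolutions of the identity functor of $A$ control the passage from incoherent to coherent diagrams.
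We prove that $\D(A)\to\D(\bbone)^A$ is full for all strong stable $\D$ if and only if $A$ has Hochschild--Mitchell dimension at most one, and essentially surjective if and only if this dimension is at most two.
That such bounds should suffice is suggested by the obstruction theory of Dwyer, Kan, and Smith~\cite{dks} for diagrams of spaces.
K\"unzer~\cite[\S0.2.1]{kuenzer} asked for a necessary and sufficient condition on a finite poset for the analogous lifting problem to be solvable in all Frobenius categories, and whether his sufficient condition of ``ind-flatness'' implies dimension at most two.
Corollary~\ref{cor:kuenzer} answers both questions.

In \S\ref{sec:review} we fix notation for derivators and bimodules.
The universal property of connective spectra is proved in \S\ref{sec:free} and the main theorem in \S\ref{sec:mv}.
Then \S\ref{sec:sharp} treats sharpness, and \S\ref{sec:strong} the lifting of diagrams.

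\section{Review of derivators and bimodules}
\label{sec:review}

We follow the conventions of~\cite{gps}.
Thus a \textbf{derivator} $\D$ satisfies axioms (Der1)--(Der4) of~\cite[\S2]{gps}, the objects of $\D(A)$ are coherent covariant diagrams of shape $A$, and $u_!\dashv u^*\dashv u_*$.
We write $\bbone$ for the terminal category, $\bbtwo$ for $(0\to1)$, and $\Box$ for $\bbtwo\times\bbtwo$.
The shifted derivator is $\D^B=\D(B\times-)$, and $\dia\colon\D(A)\to\D(\bbone)^A$ is the underlying diagram functor.
A derivator is \textbf{strong} if $\D(B\times\bbtwo)\to\D(B)^\bbtwo$ is full and essentially surjective for all $B$.
Model categories and complete and cocomplete $(\infty,1)$-categories $\cC$ have strong homotopy derivators $\ho(\cC)$, and the two constructions agree for combinatorial model categories~\cite[\S2]{gps}.
A \textbf{cofiber square} in a pointed derivator is a cocartesian square whose lower left corner is zero.

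A morphism of derivators is a pseudonatural transformation, and it is \textbf{cocontinuous} if it preserves left Kan extensions~\cite[\S2]{groth}.
We write $\Hom_!(\D,\D')$ for the category of cocontinuous morphisms and modifications.
Such morphisms preserve coproducts and cocartesian squares, and any left adjoint morphism is cocontinuous.

\begin{defn}
  A pointed derivator $\D$ is \textbf{semiadditive} if the canonical maps $x\sqcup y\to x\times y$ in $\D(\bbone)$ are invertible.
  It is \textbf{additive} if moreover the resulting commutative monoids $\D(\bbone)(x,y)$ are groups.
\end{defn}

The last condition says that the shear maps $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ are invertible.
Hence by (Der2) both properties pass to $\D^B$.
Stable derivators are additive, since they are semiadditive and each object is a suspension, hence a cogroup~\cite[\S5]{gps}.
Additive derivators which are not stable arise from connective spectra, from nonnegative chain complexes, and from any nonzero complete and cocomplete additive category.
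For stable derivators which are not strong, see~\cite{lagkas}.

\begin{warn}
  In~\cite[\S5]{gps} the word ``additive'' is used for what we call semiadditive.
\end{warn}

Given small categories $A$ and $B$, a \textbf{bimodule} is a functor $B\times A\op\to\Ab$.
A bimodule is \textbf{free} if it is a direct sum of ones of the form
\[ F_{b,a}=\Z\bigl(B(b,-)\times A(-,a)\bigr). \]
When $B=\bbone$ we speak of \textbf{$A$-modules}, and write $F_a=\Z A(-,a)$.

\begin{defn}
  The bimodule of a functor $u\colon A\to B$ is $M_u(b,a)=\Z B(ua,b)$.
  The \textbf{dimension} $\dim u$ is the projective dimension of $M_u$.
\end{defn}

For $u\colon A\to\bbone$ the module $M_u$ is constant at $\Z$, and $\dim u$ is the \textbf{cohomological dimension} of $A$.
For $u=1_A$ we obtain the \textbf{Hochschild--Mitchell dimension}~\cite{mitchell}, which we denote by $\dim A$.

Now let $\D$ be additive.
For $X\in\D(\bbone)^A$ and $Y\in\D(B)$ there is a bimodule
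\[ [X,Y](b,a)=\D(\bbone)(X_a,Y_b). \]
For a bimodule $P$, we write $P\otimes X$ for an object of $\D(B)$, if there is one, equipped with a natural isomorphism
\[ \D(B)(P\otimes X,Y)\cong\Hom(P,[X,Y]). \]
Where defined, this is an additive functor of $P$ and of $X$.
It exists for free $P$, since $F_{b,a}\otimes X=b_!X_a$ and $\D(B)$ has coproducts.
For coherent $X$ we use the same notation, applied to $\dia X$.

A bimodule map $M_u\to[X,Y]$ is determined by the images of the identities $1_{ua}$, and amounts to a natural transformation $X\to\dia u^*Y$.
So for $X\in\D(A)$, the unit of $u_!\dashv u^*$ gives a map $\kappa\colon M_u\to[X,u_!X]$.
Any $\varepsilon\colon P\to M_u$ therefore induces a morphism $\varepsilon_X\colon P\otimes X\to u_!X$, corresponding to $\kappa\varepsilon$.

\begin{lem}\label{lem:tensor}
  Let $G\colon\D\to\D'$ be a cocontinuous morphism of additive derivators, let $X\in\D(A)$, and let $P$ be a projective bimodule such that $P\otimes X$ exists.
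  Then $G(P\otimes X)\cong P\otimes GX$, naturally in $P$, $X$, and $G$.
  Under this isomorphism and $Gu_!X\cong u_!GX$, the map $G\varepsilon_X$ corresponds to $\varepsilon_{GX}$.
\end{lem}
\begin{proof}
  Since $G$ preserves finite coproducts, it is additive.
  So the universal map for $P\otimes X$ yields a bimodule map $P\to[X,P\otimes X]\to[GX,G(P\otimes X)]$, and hence a natural transformation
  \[ \D'(B)(G(P\otimes X),Y)\to\Hom(P,[GX,Y]). \]
  This is bijective for free $P$, because $G$ preserves coproducts and the functors $b_!$.
  By naturality in $P$ it is bijective for retracts of free bimodules.
  The last claim holds because $Gu_!X\cong u_!GX$ is compatible with the units.
\end{proof}

\section{The free additive derivator}
\label{sec:free}

Let $\cS$ be the $(\infty,1)$-category of spaces, and put $\cP(C)=\Fun(C\op,\cS)$ for a small category $C$.
The Yoneda embedding is an object $y\in\ho(\cP(C))(C)$.
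We start from the following theorem, in which $\D$ is not assumed to be strong.

\begin{thm}[{\cite[Corollaire~3.26]{cisinski}}]\label{thm:cisinski}
  For any derivator $\D$, the functor $G\mapsto G(y)$ is an equivalence $\Hom_!(\ho(\cP(C)),\D)\simeq\D(C)$.
\end{thm}

The next lemma is also essentially due to Cisinski; see~\cite[\S4]{tabuada}.
Since strongness is a standing assumption there, we include a proof.

\begin{lem}\label{lem:loc}
  Let $S$ be a set of morphisms of $\cP(C)$, and let $L\colon\cP(C)\to\cL$ be the reflection onto the $S$-local objects.
  For any derivator $\D$, composition with $L$ is an equivalence from $\Hom_!(\ho(\cL),\D)$ to the full subcategory of $\Hom_!(\ho(\cP(C)),\D)$ on the morphisms which invert $S$.
\end{lem}
\begin{proof}
  Together with the inclusion $\iota$, the functor $L$ induces an adjunction of derivators with invertible counit.
  So composition with $L$ is fully faithful, and it clearly lands in the stated subcategory.

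  Suppose that $G$ is cocontinuous and inverts $S$, and let $\cW$ be the class of morphisms of $\cP(C)$ inverted by $G$.
  It contains the equivalences and satisfies two-out-of-three.
  By (Der2) and cocontinuity, it is closed in the arrow category under colimits indexed by small categories, and hence under all small colimits~\cite[4.2.3.14]{htt}.
  It is then also closed under cobase change, since the cobase change of $f\colon x\to x'$ along $x\to z$ is the pushout of $f\leftarrow 1_x\to 1_z$.
  Thus $\cW$ is strongly saturated.
  The morphisms inverted by $L$ form the smallest strongly saturated class containing $S$~\cite[5.5.4.15]{htt}, so they lie in $\cW$.
  By (Der2), it follows that $G\to G\iota L$ is invertible.

  It remains to check that $G\iota$ is cocontinuous.
  For any functor $v$, the composite
  \[ v_!G\iota LY\to G\iota v_!LY\to G\iota Lv_!Y \]
  is invertible because $G\iota L\cong G$, and the second map is invertible because $L$ is cocontinuous.
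  So the first map is invertible, and every diagram in $\ho(\cL)$ is isomorphic to some $LY$.
\end{proof}

Let $\Sp_{\ge0}$ denote connective spectra, and define
\[ \U_A=\ho(\Fun(A\op,\Sp_{\ge0})). \]
This is an additive derivator.
Let $s\in\U_A(A)$ be the diagram $s_a=\Sigma^\infty_+A(-,a)$.

\begin{thm}\label{thm:free}
  For any additive derivator $\D$, the functor $G\mapsto G(s)$ is an equivalence
  \[ \Hom_!(\U_A,\D)\simeq\D(A). \]
  The same holds for semiadditive $\D$, if $\Sp_{\ge0}$ is replaced by $E_\infty$-spaces and $\Sigma^\infty_+$ by the free $E_\infty$-space functor.
\end{thm}
\begin{proof}
  Let $\Fin$ be the category of the pointed sets $\fin n=\{*,1,\dots,n\}$, and let $\Gamma=\Fin\op$.
  We use the map $j_i\colon\fin1\to\fin n$ with $j_i(1)=i$, the map $\rho_i\colon\fin n\to\fin1$ with $\rho_i^{-1}(1)=\{i\}$, and the map $\mu\colon\fin2\to\fin1$ with $\mu(1)=\mu(2)=1$.
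  If $Y$ is a $\Gamma$-shaped diagram in a derivator and $\phi\colon\fin m\to\fin n$ is in $\Fin$, we write $\phi^\dagger\colon Y_n\to Y_m$ for the induced map.
  Consider the following conditions on $Y$.
  \begin{enumerate}[label=(\alph*)]
  \item For all $n\ge0$, the map $[\rho_1^\dagger,\dots,\rho_n^\dagger]\colon\bigsqcup_{i=1}^nY_1\to Y_n$ is invertible.\label{it:segal}
  \item The map $[\rho_1^\dagger,\mu^\dagger]\colon Y_1\sqcup Y_1\to Y_2$ is invertible.\label{it:shear}
  \end{enumerate}

  Put $C=A\times\Gamma$, and let $S$ consist of the maps in~\ref{it:segal} and~\ref{it:shear} for the diagrams $y(a,-)$ in $\cP(C)$, for all $a\in A$.
  The $S$-local objects are the $A\op$-shaped diagrams of very special $\Gamma$-spaces.
  By Segal's theorem~\cite{segal} (see also~\cite{ggn}), very special $\Gamma$-spaces are equivalent to connective spectra, with evaluation at $\fin1$ corresponding to $\Omega^\infty$.
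  Thus $\ho(\cL)\simeq\U_A$.
  Moreover $Ly(-,\fin1)\cong s$, since naturally in $a$ both $Ly(a,\fin1)$ and $s_a$ corepresent $E\mapsto\Omega^\infty E(a)$.

  By Theorem~\ref{thm:cisinski}, Lemma~\ref{lem:loc}, and (Der2), the category $\Hom_!(\U_A,\D)$ is therefore equivalent to the category of those $Y\in\D^A(\Gamma)$ which satisfy~\ref{it:segal} and~\ref{it:shear}.
  Under this equivalence, evaluation at $s$ becomes $Y\mapsto Y_1$.
  Omitting~\ref{it:shear} gives the corresponding statement for special $\Gamma$-spaces, i.e.\ for $E_\infty$-spaces.
  Replacing $\D$ by $\D^A$, it now suffices to prove two things: that for semiadditive $\D$ the functor $Y\mapsto Y_1$ is an equivalence from the diagrams satisfying~\ref{it:segal} to $\D(\bbone)$, and that for additive $\D$ condition~\ref{it:segal} implies~\ref{it:shear}.

  Call $Y\in\D(\Gamma)$ \emph{reduced} if $Y_0=0$; this is the case $n=0$ of~\ref{it:segal}.
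  Let $v\colon\bbtwo\to\Gamma$ classify the unique morphism $\fin0\to\fin1$ of $\Gamma$.
  Let $1_!\colon\D(\bbone)\to\D(\bbtwo)$ be extension by zero, which is fully faithful with essential image the diagrams vanishing at $0$.
  We define
  \[ T=v_*1_!\colon\D(\bbone)\to\D(\Gamma). \]
  The comma category $(\fin n/v)$ has one object over $0$, and one object over $1$ for each map $\fin1\to\fin n$ in $\Fin$.
  Its only nonidentity morphism goes from the former object to the constant map.
  So it is the disjoint union of a copy of $\bbtwo$ and $n$ points $j_1,\dots,j_n$.
  By (Der4), $(Tx)_n\cong\prod_{i=1}^nx$, where the $i^{\mathrm{th}}$ projection is $j_i^\dagger$ followed by the counit $(Tx)_1\to x$.
  In particular, $Tx$ is reduced and this counit is invertible.

  If $Y$ is reduced then $v^*Y\cong1_!Y_1$, and so
  \[ \D(\Gamma)(Y,Tx)\cong\D(\bbtwo)(1_!Y_1,1_!x)\cong\D(\bbone)(Y_1,x). \]
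  Thus $T$ is a fully faithful right adjoint to the functor $Y\mapsto Y_1$ on reduced diagrams.
  The unit $Y\to TY_1$ has components
  \[ (j_1^\dagger,\dots,j_n^\dagger)\colon Y_n\to\textstyle\prod_{i=1}^nY_1. \]
  Now $j_k^\dagger\rho_i^\dagger=(\rho_ij_k)^\dagger$ is the identity if $i=k$, and otherwise factors through $Y_0=0$.
  So the composite of the map in~\ref{it:segal} with this component is the canonical map from the coproduct to the product, which is invertible.
  By (Der2), a reduced $Y$ satisfies~\ref{it:segal} if and only if its unit is invertible.
  This proves the first claim.

  Finally, if $Y$ satisfies~\ref{it:segal}, then the composite of the map in~\ref{it:shear} with the isomorphism $(j_1^\dagger,j_2^\dagger)$ is the shear map of $Y_1$.
  This is invertible when $\D$ is additive.
\end{proof}

We write $X\mapsto\Phi_X$ for an inverse equivalence.
Thus $\Phi_X\colon\U_A\to\D$ is cocontinuous, and $\Phi_X(s)\cong X$ naturally in $X$.

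\section{Mayer-Vietoris resolutions}
\label{sec:mv}

Throughout this section we fix a functor $u\colon A\to B$ and an augmented complex of projective bimodules
\begin{equation}\label{eq:P}
  \cdots\to P_2\xto{d_2}P_1\xto{d_1}P_0\xto{\varepsilon}M_u\to0.
\end{equation}

\begin{defn}
  Let $\D$ be additive and $X\in\D(A)$.
  A \textbf{Mayer-Vietoris resolution} of $u_!X$ of type $P$ consists of objects $K_n\in\D(B)$, with $K_0=u_!X$, and cofiber squares in $\D^B$ of the form
  \begin{equation}\label{eq:res}
    \vcenter{\xymatrix{
        K_{n+1}\ar[r]^-{i_n}\ar[d] & P_n\otimes X\ar[d]^{e_n}\\
        0\ar[r] & K_n
      }}
    \qquad(n\ge0),
  \end{equation}
  such that $e_0=\varepsilon_X$ and $i_ne_{n+1}=d_{n+1}\otimes X$.
  It has \textbf{length at most $m$} if $P_n=0$ and $K_n=0$ for all $n>m$.
\end{defn}

The existence of the objects $P_n\otimes X$, and the identification of the corners of the squares, are part of the definition.
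In a resolution of length at most $m$ the map $e_m$ is invertible.
So a resolution of length at most one amounts to a single cofiber square on $P_1\otimes X\to P_0\otimes X\to u_!X$.

A \textbf{morphism} of resolutions over $f\colon X\to X'$ is a family of morphisms of coherent squares which agree on the shared corners $K_n$, and which are given by $u_!f$ on $K_0$ and by $P_n\otimes f$ in the upper right corners.
Isomorphisms of resolutions of the same object are understood to lie over the identity.
By Lemma~\ref{lem:tensor}, a cocontinuous morphism $G$ and an isomorphism $GX\cong X'$ turn a resolution of $u_!X$ into one of $u_!X'$.
We call a choice of resolutions $R(X)$, for all additive $\D$ and all $X\in\D(A)$, \textbf{universal} if this process always turns $R(X)$ into a resolution isomorphic to $R(X')$.

We can now state the main theorem.

\begin{thm}\label{thm:main}
  The following are equivalent.
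  \begin{enumerate}
  \item The complex~\eqref{eq:P} is exact.\label{it:m1}
  \item For every additive derivator $\D$ and every $X\in\D(A)$, the object $u_!X$ has a Mayer-Vietoris resolution of type $P$.\label{it:m2}
  \item As in~\ref{it:m2}, but only for $\D=\U_A$ and $X=s$.\label{it:m3}
  \end{enumerate}
  In this case there is a universal choice $R(X)$, with the following properties.
  \begin{enumerate}[label=(\alph*)]
  \item $R(X)$ is a functor of $X\in\D(A)$.\label{it:ma}
  \item Any other universal choice $R'$ satisfies $R'(X)\cong R(X)$ for all $X$.\label{it:mb}
  \item If $P_n=0$ for all $n>m$, then $R(X)$ has length at most $m$.\label{it:mc}
  \item Functorially in $X$, there is a coherent sequence $T_0\to T_1\to\cdots$ in $\D^B$ with colimit $u_!X$, such that $T_0\cong P_0\otimes X$ and the cofiber of $T_{n-1}\to T_n$ is $\Sigma^n(P_n\otimes X)$.\label{it:md}
  \end{enumerate}
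\end{thm}

\begin{proof}
  We begin by describing the universal case.
  Let $\cV=\Fun(B\times A\op,\Sp)$.
  Then $\U_A(B)$ is the homotopy category of the connective objects of $\cV$, and these are closed under colimits in $\cV$.
  The homotopy groups $\pi_iY$ and integral homology groups $H_iY$ of an object $Y\in\cV$ are bimodules.
  For connective $Y$ we have $[s,Y]=\pi_0Y=H_0Y$, and by the Hurewicz theorem $Y=0$ if $H_*Y=0$.
  We will say that $Y$ is a \emph{Moore object} if it is connective and $H_iY=0$ for $i>0$.

  The object $F_{b,a}\otimes s=\Sigma^\infty_+(B(b,-)\times A(-,a))$ is a Moore object with $\pi_0=F_{b,a}$.
  The homotopy category of $\cV$ is triangulated and has coproducts, so its idempotents split~\cite[Prop.~1.6.8]{neeman}.
  Hence for any projective bimodule $Q$, the object $Q\otimes s$ exists and is a Moore object with $\pi_0=Q$.
  By definition, for connective $Y$ we have
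  \begin{equation}\label{eq:proj}
    \U_A(B)(Q\otimes s,Y)\cong\Hom(Q,\pi_0Y).
  \end{equation}

  Next we compute $u_!s$.
  For fixed $a$, the diagram $a'\mapsto s_{a'}(a)=\Sigma^\infty_+A(a,a')$ is the left Kan extension of the sphere spectrum along $a\colon\bbone\to A$.
  Its left Kan extension along $u$ is therefore $\Sigma^\infty_+B(ua,-)$.
  So $u_!s$ is a Moore object, and $\kappa\colon M_u\to\pi_0u_!s$ is an isomorphism.

  Finally, suppose that $K'\to Q\otimes s\to K$ is a cofiber sequence in $\cV$, where $K$ is a Moore object and $K'$ is connective.
  The long exact homology sequence shows that $K'$ is a Moore object and that
  \begin{equation}\label{eq:ses}
    0\to\pi_0K'\to Q\to\pi_0K\to0
  \end{equation}
  is exact.

  We now prove the equivalences; \ref{it:m2}$\Rightarrow$\ref{it:m3} is trivial.
  Given a resolution of $u_!s$, induction shows that each $K_n$ is a Moore object.
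  Splicing the sequences~\eqref{eq:ses} yields the complex~\eqref{eq:P}, which is therefore exact.
  This gives \ref{it:m3}$\Rightarrow$\ref{it:m1}.

  For \ref{it:m1}$\Rightarrow$\ref{it:m3}, put $Z_0=M_u$, and for $n\ge1$ let $Z_n\subseteq P_{n-1}$ be the image of $d_n$.
  By exactness we have short exact sequences $0\to Z_{n+1}\to P_n\to Z_n\to0$.
  Suppose that we have a Moore object $K_n$ with $\pi_0K_n=Z_n$, starting from $K_0=u_!s$.
  By~\eqref{eq:proj}, the surjection $P_n\to Z_n$ is induced by a unique morphism $e_n\colon P_n\otimes s\to K_n$.
  Choose a representative of $e_n$ in $\cV$ and form its fiber square, with fiber $i_n\colon K_{n+1}\to P_n\otimes s$.
  Since $\pi_0e_n$ is surjective, $K_{n+1}$ is connective.
  The square is also cocartesian in $\cV$, so it is a cofiber square in $\U_A^B$.
  By~\eqref{eq:ses}, $K_{n+1}$ is a Moore object and $i_n$ identifies $\pi_0K_{n+1}$ with $Z_{n+1}$, so the induction continues.
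  The equations $e_0=\varepsilon_s$ and $i_ne_{n+1}=d_{n+1}\otimes s$ hold on $\pi_0$, and hence they hold by~\eqref{eq:proj}.
  Call the resulting resolution $R_0$.

  For \ref{it:m3}$\Rightarrow$\ref{it:m2}, define
  \[ R(X)=\Phi_X(R_0). \]
  Since $\Phi_X$ preserves cofiber squares, Lemma~\ref{lem:tensor} shows that the objects $P_n\otimes X$ exist and that $R(X)$ is a Mayer-Vietoris resolution of $u_!X$.
  Property~\ref{it:ma} holds because $X\mapsto\Phi_X$ is a functor.
  By Theorem~\ref{thm:free}, an isomorphism $GX\cong X'$ comes from an isomorphism $G\Phi_X\cong\Phi_{X'}$, so $R$ is universal.
  If $P_n=0$ then $Z_n=0$, so the object $K_n$ of $R_0$ has no homology and is zero.
  This gives~\ref{it:mc}.

  For~\ref{it:mb}, universality gives $R'(X)\cong\Phi_XR'(s)$.
  So it suffices to show that any two resolutions $(K_n,i_n,e_n)$ and $(K'_n,i'_n,e'_n)$ of $u_!s$ of type $P$ are isomorphic.
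  Suppose that $\phi_n\colon K_n\to K_n'$ is an isomorphism with $\phi_ne_n=e_n'$, starting from $\phi_0=1$.
  Since $\ho(\cV)$ is strong, the pair $(1,\phi_n)$ lifts to an isomorphism between the right-hand edges of the two squares~\eqref{eq:res}.
  Both squares are fiber squares in $\cV$, so this extends to an isomorphism of squares.
  Let $\phi_{n+1}$ be its upper left component, so that $i_n'\phi_{n+1}=i_n$.
  Then
  \[ i'_n\phi_{n+1}e_{n+1}=d_{n+1}\otimes s=i'_ne'_{n+1}. \]
  By~\eqref{eq:ses} the map $\pi_0i_n'$ is injective, so~\eqref{eq:proj} gives $\phi_{n+1}e_{n+1}=e'_{n+1}$, and the induction continues.

  For~\ref{it:md} it again suffices to treat $X=s$ and apply $\Phi_X$.
  The connecting maps of $R_0$ give a sequence $K_0\to\Sigma K_1\to\Sigma^2K_2\to\cdots$ in $\cV$.
  It is coherent, because its shape is a free category, and its colimit is zero, because $\Sigma^nK_n$ has no homotopy below degree $n$.
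  Let $T_n$ be the fiber of $K_0\to\Sigma^{n+1}K_{n+1}$.
  Then $T_n$ is connective, $T_0\cong P_0\otimes s$, and $\colim T_n\cong K_0$.
  The cofiber of $T_{n-1}\to T_n$ is the fiber of $\Sigma^nK_n\to\Sigma^{n+1}K_{n+1}$, which is $\Sigma^n(P_n\otimes s)$.
\end{proof}

\begin{cor}\label{cor:mv}
  In any additive derivator, a cocartesian square as on the left of~\eqref{eq:mv} functorially determines a cocartesian square as on the right.
\end{cor}
\begin{proof}
  Let $A$ be the category $(c\leftarrow a\to b)$ and let $B=\bbone$.
  The sequence
  \[ 0\to F_a\xto{(1,-1)}F_b\oplus F_c\to\Z\to0 \]
  is exact, as one sees by evaluating it at the three objects.
  Apply Theorem~\ref{thm:main} to this resolution and the span $z\leftarrow x\to y$, whose colimit is $w$.
\end{proof}

For stable derivators this recovers~\cite[Theorem~6.1]{gps}, sign included.

\begin{egs}
  In each of the following we take $B=\bbone$.
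  \begin{enumerate}
  \item Let $A$ be the free category on a graph.
    There is a resolution
    \[ 0\to\textstyle\bigoplus_{e\colon a\to a'}F_a\to\bigoplus_aF_a\to\Z\to0, \]
    where $e$ ranges over the edges; its value at $c$ is the chain complex of the tree of paths starting at $c$.
    We obtain a cofiber square on $\bigoplus_{e\colon a\to a'}X_a\to\bigoplus_aX_a\to\colim X$.
    For $A=\omega$ this is Milnor's sequence.
  \item Let $A$ be the poset of nonempty subsets of $\{0,\dots,m\}$, ordered by reverse inclusion.
    The modules $P_n=\bigoplus_{|S|=n+1}F_S$, with the alternating differential, form a resolution whose value at $S'$ is the chain complex of the simplex on $S'$.
    Thus the \v{C}ech complex of a punctured cube is a Mayer-Vietoris resolution of its colimit.
  \item For $A=\Delta\op$, the normalized chain complexes of the simplices form a projective resolution of $\Z$.
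    Part~\ref{it:md} filters a geometric realization by suspensions of normalized chains, as in~\cite[\S1.2.4]{ha}, but now in any additive derivator.
  \item A directed poset of cofinality $\aleph_n$ has cohomological dimension $n+1$ by~\cite{mitchell:directed}.
    So its colimits have resolutions of length $n+1$, and by Theorem~\ref{thm:length} below they do not in general have shorter ones.
  \end{enumerate}
\end{egs}

\begin{rmk}
  The resolution $P$ is not required to come from a cell complex.
  For instance, the recent preprint~\cite{eg} constructs a group of cohomological dimension two and geometric dimension three.
  Homotopy orbits for such a group have a Mayer-Vietoris resolution of length two, although the group has no two-dimensional classifying space.
\end{rmk}

\section{Sharpness}
\label{sec:sharp}

We first show that additivity cannot be weakened, even in Corollary~\ref{cor:mv}.
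The algebra in the proof is the known fact that a natural subtraction comes from an abelian group structure; compare~\cite{bj}.

\begin{thm}\label{thm:additivity}
  For a pointed derivator $\D$, the following are equivalent.
  \begin{enumerate}
  \item $\D$ is additive.\label{it:a1}
  \item Each cocartesian square as on the left of~\eqref{eq:mv} functorially determines a cofiber square on $x\xto{h}y\sqcup z\xto{[j,k]}w$, for some $h$ with $[1,0]h=f$.\label{it:a2}
  \end{enumerate}
\end{thm}
\begin{proof}
  Corollary~\ref{cor:mv} gives \ref{it:a1}$\Rightarrow$\ref{it:a2}.
  Conversely, applying~\ref{it:a2} to constant squares gives a natural map $\delta\colon x\to x\sqcup x$ in $\D(\bbone)$ with $[1,0]\delta=1$ and $[1,1]\delta=0$.
  For parallel morphisms $a$ and $b$, put $a\ominus b=[a,b]\delta$.
  Then $a\ominus0=a$ and $a\ominus a=0$.
  The operation $\ominus$ is preserved by postcomposition, and by naturality it is preserved by precomposition.
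  In particular $[a,b]\ominus[c,d]=[a\ominus c,b\ominus d]$, and precomposing with $\delta$ gives
  \[ (a\ominus b)\ominus(c\ominus d)=(a\ominus c)\ominus(b\ominus d). \]
  Substituting $(b,0,b,b)$ for $(a,b,c,d)$ gives $b=0\ominus(0\ominus b)$.
  Hence the operation $a+b=a\ominus(0\ominus b)$ has $0$ as a two-sided unit, and $a+(0\ominus a)=0$.

  The displayed identity says that $\ominus$ is a homomorphism with respect to $\ominus$ and $0$.
  Since $+$ is built from these, it is a homomorphism with respect to itself.
  By the Eckmann--Hilton argument it is commutative and associative.
  So $\D(\bbone)$ is enriched in abelian groups, and having finite coproducts it is additive.
\end{proof}

For lower bounds on the length we use the strong stable derivator $\K_A$ of unbounded chain complexes of $A$-modules.
The category $\K_A(B)$ is the derived category of bimodules.
Let $h\in\K_A(A)$ be the diagram $h_a=F_a$.
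Then $[h,Y]=H_0Y$ and $b_!h_a=F_{b,a}$.
The computation of $u_!s$ in the proof of Theorem~\ref{thm:main}, with $\Z$ in place of the sphere, shows that $\kappa$ identifies $u_!h$ with $M_u$ placed in degree zero.

If $\D$ is strong and stable, then $\D(B)$ is triangulated, and cofiber squares give distinguished triangles~\cite[Theorem~4.16]{groth}.
For $X\in\D(A)$, let $\cC_0(X)\subseteq\D(B)$ consist of the retracts of coproducts of shifts of the objects $b_!X_a$.
Let $\cC_{m+1}(X)$ consist of the retracts of objects $K$ which fit in a distinguished triangle $C\to K\to K'\to\Sigma C$ with $C\in\cC_0(X)$ and $K'\in\cC_m(X)$.

\begin{thm}\label{thm:length}
  For a functor $u\colon A\to B$ and $m\ge0$, the following are equivalent.
  \begin{enumerate}
  \item $\dim u\le m$.\label{it:l1}
  \item In every additive derivator, every $u_!X$ has a Mayer-Vietoris resolution of length at most $m$.\label{it:l2}
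  \item In every strong stable derivator, $u_!X\in\cC_m(X)$ for every $X$.\label{it:l3}
  \item In $\K_A$ we have $u_!h\in\cC_m(h)$.\label{it:l4}
  \end{enumerate}
\end{thm}
\begin{proof}
  Theorem~\ref{thm:main} gives \ref{it:l1}$\Rightarrow$\ref{it:l2}.
  Given~\ref{it:l2}, the triangles $P_n\otimes X\to K_n\to\Sigma K_{n+1}$ show by downward induction that $K_n\in\cC_{m-n}(X)$, whence~\ref{it:l3}.
  Clearly \ref{it:l3}$\Rightarrow$\ref{it:l4}.

  For \ref{it:l4}$\Rightarrow$\ref{it:l1} we use the standard ghost argument (see~\cite{christensen}).
  A morphism of $\K_A(B)$ is a \emph{ghost} if it is zero on homology.
  We claim that any composite of $m+1$ ghosts starting at an object of $\cC_m(h)$ is zero.
  This is clear for $m=0$, and the property passes to retracts.
  Given a triangle $C\to K\to K'$ as above, a ghost out of $K$ vanishes on $C$ and so factors through $K'$.
  Since ghosts form an ideal, the claim follows by induction.
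  Now any element of $\Ext^{m+1}(M_u,N)$ is a composite of $m+1$ connecting maps of short exact sequences, and these are ghosts.
  So all such groups vanish.
\end{proof}

The case $m=1$, in which there is a single Mayer-Vietoris square, has further characterizations.
In a strong pointed derivator, a \textbf{cone} of a morphism $f\colon x\to y$ of $\D(B)$ is a morphism $c\colon y\to Cf$ obtained by lifting $f$ to $\D^B(\bbtwo)$ and taking the cofiber.

\begin{lem}\label{lem:cone}
  In a strong additive derivator, isomorphic arrows have isomorphic cones, and a cone $c$ of $f$ is a weak cokernel of $f$.
  If $f_b$ is the inclusion of a direct summand, then $c_b$ is a cokernel of $f_b$.
\end{lem}
\begin{proof}
  The first claim follows from strongness and (Der2).
  Clearly $cf=0$.
  A map $t\colon y\to z$ with $tf=0$ defines a morphism of arrows from $f$ to $0\to z$.
  Lifting it to $\D^B(\bbtwo)$ and taking cofibers, we obtain a factorization of $t$ through $c$.
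  Finally, $c_b$ is a cone of $f_b$.
  The inclusion $x\to x\oplus w$ lifts to the sum of the coherent arrows $x=x$ and $0\to w$, whose cofiber is the projection onto $w$.
\end{proof}

For $X\in\D(A)$ and $Y\in\D(B)$, consider the comparison map
\begin{equation}\label{eq:comp}
  \D(B)(u_!X,Y)\to\D(\bbone)^A(\dia X,\dia u^*Y)\cong\Hom(M_u,[X,Y]).
\end{equation}
When $B=\bbone$, this is surjective for all $Y$ exactly when the colimit of $X$ is a weak colimit of its underlying diagram.

\begin{thm}\label{thm:one}
  For a functor $u\colon A\to B$, the following are equivalent.
  \begin{enumerate}
  \item $\dim u\le1$.\label{it:o1}
  \item In every strong additive derivator, \eqref{eq:comp} is always surjective.\label{it:o2}
  \item In every strong additive derivator, $\dia X\cong\dia X'$ implies $u_!X\cong u_!X'$.\label{it:o3}
  \end{enumerate}
  Moreover, \eqref{eq:comp} is always bijective if and only if $\dim u=0$.
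  In each case it suffices to test the condition in $\K_A$.
\end{thm}
\begin{proof}
  Assume~\ref{it:o1}.
  By Theorem~\ref{thm:main}, applied to a resolution of length one, $\varepsilon_X$ is a cone of $d_1\otimes X$.
  This arrow depends only on $\dia X$, so~\ref{it:o3} follows from Lemma~\ref{lem:cone}.
  Since $M_u$ is the cokernel of $d_1$, a map $M_u\to[X,Y]$ is the same as a map $P_0\otimes X\to Y$ which vanishes on $P_1\otimes X$.
  Such a map factors through $\varepsilon_X$ by Lemma~\ref{lem:cone}, which gives~\ref{it:o2}.
  If $\dim u=0$, then the resolution $P_0=M_u$ gives $u_!X\cong M_u\otimes X$, so~\eqref{eq:comp} is bijective.

  In $\K_A$ with $X=h$, the map~\eqref{eq:comp} is
  \[ H_0\colon\K_A(B)(M_u,Y)\to\Hom(M_u,H_0Y). \]
  If it is always injective, then taking $Y=\Sigma N$ gives $\Ext^1(M_u,N)=0$ for every bimodule $N$, so $\dim u=0$.

  Now suppose that $\dim u\ge2$, and choose a nonzero $\xi\colon M_u\to\Sigma^2N$.
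  Its fiber $Y$ has $H_0Y=M_u$.
  A morphism $M_u\to Y$ inducing the identity on $H_0$ would be a section of $Y\to M_u$, forcing $\xi=0$.
  So~\ref{it:o2} fails.

  Let $\theta\colon h\to\Sigma^2u^*N$ be adjoint to $\xi$, let $X$ be its fiber, and put $X'=h\oplus\Sigma u^*N$.
  For all $a$ and $a'$, the map $\Hom(h_a,X_{a'})\to\Hom(h_a,h_{a'})$ is bijective, because $h_a$ is a projective module and the complexes $\Sigma^iN(ua',-)$ have no $H_0$ for $i=1,2$.
  Hence each $X_a\to h_a$ has a unique section, and these sections are natural in $a$.
  Together with $\Sigma u^*N\to X$, they give an isomorphism $\dia X'\cong\dia X$.

  On the other hand, $W=u_!u^*N$ has homology in degrees $\ge0$.
  So the triangle
  \[ \Sigma W\to u_!X\to M_u\xto{u_!\theta}\Sigma^2W \]
  is the truncation triangle $\tau_{\ge1}\to1\to\tau_{\le0}$ of $u_!X$.
  It does not split, since the composite of $u_!\theta$ with the counit is $\xi$.
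  The truncation triangle of $u_!X'=M_u\oplus\Sigma W$ does split.
  So $u_!X\not\cong u_!X'$, and~\ref{it:o3} fails.
\end{proof}

\section{On the definition of strong derivators}
\label{sec:strong}

Strongness asks that incoherent diagrams of shape $\bbtwo$, and morphisms between them, can be lifted to coherent ones.
We now determine the shapes for which this follows.

\begin{thm}\label{thm:lift}
  Let $A$ be a small category, and consider $\dia\colon\D(A)\to\D(\bbone)^A$.
  \begin{enumerate}
  \item It is an equivalence for all strong additive $\D$ if and only if $\dim A=0$.\label{it:s0}
  \item It is full for all strong additive $\D$ if and only if $\dim A\le1$.\label{it:s1}
  \item It is essentially surjective for all strong additive $\D$ if and only if $\dim A\le2$.\label{it:s2}
  \end{enumerate}
  The same statements hold with ``stable'' in place of ``additive''.
\end{thm}

The assertions about morphisms are the case $u=1_A$ of Theorem~\ref{thm:one}.
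For objects, the idea is to start from an incoherent diagram and assemble the Mayer-Vietoris resolution that its lift ought to have.
We state this in a form that also applies outside of derivators.

Write $M=M_{1_A}$.
Let $P_0=\bigoplus_aF_{a,a}$, with generators $\iota_a\in P_0(a,a)$.
Let $\varepsilon\colon P_0\to M$ send $\iota_a$ to $1_a$, and let $I$ be its kernel.

\begin{lem}\label{lem:lift}
  Let $\dia\colon\cT\to\cC^A$ be an additive functor, where $\cT$ and $\cC$ are additive categories, and assume the following.
  \begin{itemize}[leftmargin=3em]
  \item[(L1)] Each evaluation $Y\mapsto Y_b$ has a left adjoint $b_!\colon\cC\to\cT$, and the canonical maps exhibit $(b_!x)_c$ as the coproduct $\bigoplus_{A(b,c)}x$.
  \item[(L2)] Each morphism $f$ of $\cT$ has a weak cokernel $c$ such that $c_b$ is a cokernel of $f_b$ whenever $f_b$ is the inclusion of a direct summand.
  \item[(L3)] Either $\cT$ and $\cC$ have small coproducts and $\dia$ preserves them, or $A$ is a finite poset.
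  \end{itemize}
  If $\dim A\le2$, then $\dia$ is essentially surjective.
\end{lem}
\begin{proof}
  Choose a free bimodule $P_1$ surjecting onto $I$.
  Its kernel $P_2$ is projective, so we have a projective resolution $0\to P_2\to P_1\to P_0\to M\to0$.
  In the first case of (L3) we may assume that $P_2$ is free, by adding a large free bimodule to both $P_2$ and $P_1$ (the Eilenberg swindle).

  In the second case we take $P_1$, and hence $P_2$, finitely generated.
  Then $P_2$ is automatically free, as is any finitely generated projective functor $Q$ on a finite poset.
  Indeed, each group $\overline Q(p)=Q(p)/\sum_{q<p}\mathrm{im}\,Q(q)$ is free abelian, being a summand of the corresponding group for a free functor.
  Lifting bases gives a map from a free functor to $Q$, which is surjective by induction on $p$ and hence split.
  Its kernel $Q'$ has $\overline{Q'}(p)=0$ for all $p$, and so vanishes by the same induction.

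  Let $X\in\cC^A$.
  Define $Q_i=P_i\otimes X\in\cT$ as in \S\ref{sec:review}; it is a coproduct of objects $b_!X_a$.
  These form a complex $Q_2\xto{d_2}Q_1\xto{d_1}Q_0$.
  Similarly we have $V\otimes X\in\cC$ for free $A$-modules $V$ (finitely generated ones, in the second case).
  By (L1) and (L3), the canonical map $P_i(b,-)\otimes X\to(Q_i)_b$ is invertible, and it is natural in $b$ and compatible with the differentials.
  Since $M(b,-)=F_b$, the map $\varepsilon$ induces a natural transformation $p\colon\dia Q_0\to X$.

  We have $P_0(b,-)=\bigoplus_{\beta\colon a\to b}F_a$, and the summand indexed by $1_b$ maps isomorphically onto $F_b$.
  So $I(b,-)$ is free, and the exact sequences
  \begin{gather*}
    0\to P_2(b,-)\to P_1(b,-)\to I(b,-)\to0,\\
    0\to I(b,-)\to P_0(b,-)\to F_b\to0
  \end{gather*}
  split.
  Putting $J_b=I(b,-)\otimes X$, we obtain split exact sequences
  \[ 0\to(Q_2)_b\to(Q_1)_b\to J_b\to0
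     \quad\text{and}\quad
     0\to J_b\to(Q_0)_b\xto{p_b}X_b\to0. \]

  Let $c\colon Q_1\to K$ be a weak cokernel of $d_2$ as in (L2), and write $d_1=tc$.
  Let $c'\colon Q_0\to Y$ be a weak cokernel of $t$ as in (L2).
  By the first sequence, $c_b$ is a cokernel of $(d_2)_b$.
  This identifies $K_b$ with $J_b$, and identifies $t_b$ with the inclusion in the second sequence.
  Therefore $c'_b$ is a cokernel of $t_b$, and hence of $(d_1)_b$.
  So $\dia c'$ and $p$ are both pointwise cokernels of $\dia d_1$, and thus $\dia Y\cong X$.
\end{proof}

For the converse we construct a single diagram whose lifting forces $\dim A\le2$.

\begin{lem}\label{lem:nolift}
  Let $\cA$ be the abelian category of morphisms $U^0\to U^1$ of $A$-modules, and let $\D$ be the derivator of chain complexes in $\cA$.
  If $\dim A\ge3$, then there is a diagram $X\in\D(\bbone)^A$ of bounded complexes which is not isomorphic to the underlying diagram of any object of $\D(A)$.
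\end{lem}
\begin{proof}
  Extend $\varepsilon$ to an exact sequence
  \[ 0\to N\to P_2\to P_1\to P_0\to M\to0 \]
  with $P_1$ and $P_2$ projective.
  Define functors $Y,Z\colon A\to\cA$ by
  \[ Y_a=(F_a\to0)\qquad\text{and}\qquad Z_b=\bigl(P_2(b,-)\to P_1(b,-)\bigr). \]

  An object $U\in\D(A)$ is a morphism $U^0\to U^1$ of complexes of bimodules.
  Let $\Theta U$ be its fiber; this defines an exact functor from $\D(A)$ to the derived category of bimodules.
  The objects $(F_a=F_a)$ and $(0\to F_a)$ of $\cA$ are projective, and corepresent $U^0(a)$ and $U^1(a)$.
  They form a two-term resolution of $Y_a$ which is natural in $a$.
  Hence there is a natural isomorphism of bimodules
  \begin{equation}\label{eq:theta}
    H_0\Theta U\cong[Y,U].
  \end{equation}
  We have $\Theta Y=M$, while $W=\Theta\Sigma Z$ is the complex $P_2\to P_1$ in degrees $1$ and $0$.
  Thus $H_1W=N$ and $H_0W=I$, and~\eqref{eq:theta} gives $[Y,Y]=M$ and $[Y,\Sigma Z]=I$.

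  For $\alpha\colon a\to b$ in $A$, put
  \[ \delta(\alpha)=\alpha\cdot\iota_a-\iota_b\cdot\alpha\in I(b,a)=\D(\bbone)(Y_a,\Sigma Z_b). \]
  Then $\delta(1)=0$ and $\delta(\beta\alpha)=\beta\cdot\delta(\alpha)+\delta(\beta)\cdot\alpha$.
  So we obtain a functor $X\colon A\to\D(\bbone)$ by setting
  \[ X_a=Y_a\oplus\Sigma Z_a,\qquad
     X_\alpha=\begin{pmatrix}Y_\alpha&0\\ \delta(\alpha)&\Sigma Z_\alpha\end{pmatrix}. \]
  The bimodule $[Y,X]$ has values $M(b,a)\oplus I(b,a)$.
  The contravariant action is diagonal, and the covariant action is $\beta\cdot(m,i)=(\beta m,\ \delta(\beta)\cdot m+\beta\cdot i)$.
  The bijections $(m,i)\mapsto\iota_b\cdot m+i$ onto $P_0(b,a)$ respect both actions; for the covariant one this is the identity $\beta\cdot\iota_b=\iota_{b'}\cdot\beta+\delta(\beta)$ for $\beta\colon b\to b'$.
  Thus $[Y,X]\cong P_0$.

  Suppose that $\dia U\cong X$ for some $U\in\D(A)$.
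  The maps $\delta(\alpha)$ are zero on homology, so $H_0U\cong Y$ and $H_1U\cong Z$ in $\cA^A$, and $U$ has no other homology.
  Applying $\Theta$ to the truncation triangle of $U$ gives a distinguished triangle
  \[ W\to\Theta U\to M\to\Sigma W. \]
  Hence $\Theta U$ has homology only in degrees $0$ and $1$, and $W\to\Theta U$ is an isomorphism on $H_1$.
  By~\eqref{eq:theta}, $H_0\Theta U\cong[Y,X]\cong P_0$ is projective, so $\Theta U\cong P_0\oplus\Sigma N$.

  We thus obtain a morphism $W\to\Sigma N$ which is an isomorphism on $H_1$.
  Since $W$ is a bounded complex of projectives, it is represented by a chain map, that is, by a map $P_2\to N$ which restricts to an automorphism of $N$.
  So $N$ is a summand of $P_2$.
  Then $0\to P_2/N\to P_1\to P_0\to M\to0$ is a projective resolution, contradicting $\dim A\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
  If $\D$ is strong and additive, then $\dia\colon\D(A)\to\D(\bbone)^A$ satisfies (L1) by (Der4) and (L2) by Lemma~\ref{lem:cone}.
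  It satisfies (L3) because evaluation functors are left adjoints.
  So~\ref{it:s2} follows from Lemmas~\ref{lem:lift} and~\ref{lem:nolift}.
  Part~\ref{it:s1} is Theorem~\ref{thm:one} for $u=1_A$, and~\ref{it:s0} follows from that theorem together with~\ref{it:s2}.
  All of the counterexamples lie in strong stable derivators.
\end{proof}

\begin{rmk}
  Applying the theorem to $\D^B$, we see that in a strong additive derivator $\D(B\times A)\to\D(B)^A$ is full and essentially surjective whenever $\dim A\le1$.
  This includes all free categories, for which $I$ is free on the elements $\delta(e)$ with $e$ an edge.
  So for additive derivators, strongness is equivalent to Heller's form of the axiom~\cite{heller}, which involves all finite free categories.
  For $A=\omega$ and stable $\D$ this lifting property is due to Keller and Nicol\'as~\cite{kn}.
\end{rmk}

We end with K\"unzer's problem.
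A \textbf{Frobenius category} $\cE$ is an exact category with enough projectives and enough injectives, in which these two classes coincide.
Its stable category $\underline\cE$ is triangulated, and an exact functor of Frobenius categories which preserves projectives induces a triangulated functor~\cite[\S I.2]{happel}.

\begin{cor}\label{cor:kuenzer}
  For a finite poset $A$, the following are equivalent.
  \begin{enumerate}
  \item $\dim A\le2$.\label{it:k1}
  \item For every Frobenius category $\cE$, each object of $\underline\cE^A$ is isomorphic to the image of a diagram in $\cE^A$ all of whose maps are admissible monomorphisms.\label{it:k2}
  \item For every Frobenius category $\cE$, the functor $\cE^A\to\underline\cE^A$ is essentially surjective.\label{it:k3}
  \end{enumerate}
\end{cor}
\begin{proof}
  Clearly \ref{it:k2}$\Rightarrow$\ref{it:k3}.
  For \ref{it:k3}$\Rightarrow$\ref{it:k1}, let $\cE$ be the category of complexes in the category $\cA$ of Lemma~\ref{lem:nolift}, with the degreewise split exact structure.
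  Then $\underline\cE$ is the homotopy category of complexes.
  If $\dim A\ge3$, then taking projective resolutions lifts the diagram $X$ of that lemma to $\underline\cE^A$.
  An isomorphic strict diagram would define an object of $\D(A)$ lifting $X$, which is impossible.

  For \ref{it:k1}$\Rightarrow$\ref{it:k2}, give $\cE^A$ the pointwise exact structure.
  For $x\in\cE$, let $b_!x$ be the diagram which is $x$ at each $c\ge b$ and zero elsewhere.
  The functor $b_!$ is left adjoint to evaluation at $b$, and both are exact, so $\Ext^1(b_!x,Y)\cong\Ext^1(x,Y_b)$.
  Let $\cF\subseteq\cE^A$ be the closure of the objects $b_!x$ under extensions.
  Since an extension of admissible monomorphisms is again one~\cite[Cor.~3.2]{buehler}, the diagrams in $\cF$ consist of admissible monomorphisms.

  If $J\in\cE$ is projective, then $b_!J$ is projective in $\cF$.
  It is also injective in $\cF$, because $\Ext^1(c_!x,b_!J)\cong\Ext^1(x,(b_!J)_c)=0$ for all $c$ and $x$.
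  By the horseshoe lemma and its dual, every object of $\cF$ is both an admissible quotient and an admissible subobject, in $\cF$, of a finite sum of such objects.
  So $\cF$ is a Frobenius category, and its projectives are the retracts of these sums.
  The functors $b_!$ and the evaluations preserve projectives, so they induce adjoint triangulated functors between $\underline\cE$ and $\underline\cF$.
  Thus $\underline\cF\to\underline\cE^A$ satisfies (L1), and cones in $\underline\cF$ provide (L2).
  Lemma~\ref{lem:lift} now gives~\ref{it:k2}.
\end{proof}

\begin{rmk}
  Mitchell~\cite[Theorem~35.7]{mitchell} characterized the finite posets with $\dim A\le2$ combinatorially, so Corollary~\ref{cor:kuenzer} provides the criterion requested in~\cite[\S0.2.1]{kuenzer}.
  The main theorem of~\cite{kuenzer} is that ind-flat finite posets satisfy~\ref{it:k2}.
  It follows that they satisfy Mitchell's criterion, which was also asked there.
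  The cube $\bbtwo^3$, whose status was left open there, does not satisfy Mitchell's criterion and hence fails~\ref{it:k2}; in this special case the obstruction can also be seen as a Toda bracket.
\end{rmk}

\end{document}
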